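\documentclass[10pt,twoside,reqno]{amsart}
\usepackage[top=1.3in, bottom=1.3in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\par\vspace{1ex}\noindent{\bf #1}}

\title[Derivation of the Nernst-Planck System]{Derivation of the Nernst-Planck Equations from the Primitive Model of Electrolytes}
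\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Nernst-Planck equations in $\T^3$ from the Brownian dynamics of $N$ positive and negative ions with Coulomb interaction. The ions are hard or penetrable charged spheres, and their radius may have its physical size, which is of order $1/N$. We prove propagation of chaos in relative entropy, with an algebraic rate, as long as the limiting solution is smooth. For two species the result holds for large data and all times, and it is uniform in time if the solvent is at rest. For a symmetric salt of penetrable ions, our lower bound on the radius is optimal for the uniform estimate.
\end{abstract}

\maketitle

\section{Introduction}

The concentrations $c_\al \ge 0$ of $n$ ionic species in a solvent are described by the Nernst-Planck (NP) system
\begin{align}
& \pt c_\al + \nabla\cdot\left(u c_\al - D_\al \nabla c_\al - z_\al D_\al c_\al \nabla\Phi\right) = 0, \qquad \al = 1,\dots,n, \label{NP}\\
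& -\ve\Delta\Phi = \rho, \qquad \rho = \sum_{\al} z_\al c_\al. \label{poisson}
\end{align}
We pose it on $\T^3 = \R^3/\Z^3$. The valences $z_\al$, the diffusivities $D_\al>0$ and $\ve>0$ are constants, and the solvent velocity $u$ is a given smooth divergence free field. The masses $m_\al = \int c_\al$ are conserved, and we assume
\begin{equation}\label{neut}
\sum_\al m_\al = 1, \qquad \sum_\al z_\al m_\al = 0.
\end{equation}
The first condition is only a normalization, because $\ve$ is arbitrary. We take $\Phi = G*\rho$, where $-\ve\Delta G = \delta_0 - 1$ and $\int G = 0$.

The standard microscopic description of the same solution is the primitive model, in which the ions are charged spheres performing Brownian motion in a dielectric continuum. There are $N$ ions of radius $r$. Ion $i$ belongs to the species $\al(i)$, and species $\al$ has $N_\al$ ions, with $|N_\al - Nm_\al|\le 1$. We write $z_i$, $D_i$, $c_i$ for $z_{\al(i)}$, $D_{\al(i)}$, $c_{\al(i)}$, and similarly for other quantities. If $s_r$ is the uniform probability measure on the sphere of radius $r$, the energy of a configuration $X = (x_1,\dots,x_N)$ is
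\begin{equation}\label{V}
V(X) = \frac{1}{2N}\sum_{i\ne j} z_i z_j G_r(x_i - x_j), \qquad G_r = G*s_r*s_r.
\end{equation}
The centers move according to
\[
\diff x_i = u(x_i,t)\diff t - D_i\nabla_i V\diff t + \sqrt{2D_i}\diff B_i,
\]
with independent Brownian motions $B_i$, in one of the two domains
\[
\Omega = \{X : |x_i - x_j| > 2r \text{ for } i\neq j\} \quad\text{(hard ions)}, \qquad \Omega = \T^{3N} \quad\text{(penetrable ions)}.
\]
Hard ions are reflected at contact, and for them $V$ is the Coulomb energy of point charges, up to a constant. We work with the density $F$ of $X$, which solves the Smoluchowski equation
\begin{equation}\label{smol}
\pt F + \sum_i \nabla_i\cdot\left(u(x_i,t) F - D_i\nabla_i F - D_i F\nabla_i V\right) = 0 \quad\text{in } \Omega,
\end{equation}
with zero flux through $\partial\Omega$. We extend $F$ by zero outside $\Omega$.

The physics determines the size of $r$. By \eqref{V}, the distance at which the energy of two unit charges equals the thermal energy, called the Bjerrum length, is $1/(4\pi\ve N)$. The Debye length is of order $\sqrt\ve$, so $N\to\infty$ is the limit of infinite dilution observed at the Debye scale. For a given salt in a given solvent the ratio of the ionic radius to the Bjerrum length is fixed. Hence $Nr$ is constant, and so is the self energy
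\begin{equation}\label{gamma}
\gamma = \frac{\max_\al z_\al^2}{8\pi\ve N r}.
\end{equation}
The problem is to show that \eqref{smol} leads to \eqref{NP}--\eqref{poisson} in this regime. Formal derivations require a closure assumption on the pair correlations; see \cite{SNE01}. To our knowledge no proof has been given.

When all charges have the same sign, the mean field limit is well understood, even for point particles. We refer to \cite{LLY19, LL26, WZ26}, and to the modulated free energy method of Bresch, Jabin and Wang \cite{BJW19}, which combines relative entropy \cite{Yau91, JW18} with the modulated energy of \cite{Ser20}. Estimates which are uniform in time are obtained from the decay of the limiting solution in \cite{CRS23}.

Less is known when both signs are present. In thermal equilibrium, the mean field description of a dilute charge symmetric system was justified by Kennedy \cite{Ken84}. For the dynamics in two dimensions, van Meurs, Peletier and Slangen \cite{MPS24} prove convergence along subsequences for weakly coupled point charges. In three dimensions, the available derivations belong to the regime of moderate interaction \cite{Oel85, ORT23}, where the charges are smeared over a distance much larger than the spacing $N^{-1/3}$ between particles. The result closest to ours is that of Carrillo, Guo and Holzinger \cite{CGH25}. They treat several species in the whole space, on a finite time interval, with the Coulomb potential mollified at a scale $N^{-a}$. The exponent $a$ has to be small in terms of the time interval and of the solution. Each smeared charge then overlaps a diverging number of others, and every pair interaction is weak. In the primitive model, on the other hand, two ions in contact have an energy of order one and exert a force of order $N$.

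We prove the mean field limit for hard and for penetrable ions in the physical regime $r\sim 1/N$, and also for smaller radii, as long as $\gamma \le (1-\delta)\log N$ for some $\delta>0$. For the limiting equations we use the idea behind the global existence theorem of Ignatova and Shu \cite{IS21} for the Nernst-Planck-Euler system. Because concentrations are nonnegative, the total concentration dominates the charge. This yields a coercive term, and estimates in which the size of the drift plays no part. For the particles there is a similar domination: the signed potential felt by an ion is dominated by a potential of unsigned charges, and on the sublevel sets of the latter we can integrate by parts without estimating the force.

Section~\ref{sec:NP} concerns two species. There the coercivity of \cite{IS21} gives upper and lower bounds for all time, and exponential decay.

Section~\ref{sec:limit} contains the main results. Theorem~\ref{thm:main} is the global mean field limit for two species. It follows from Theorem~\ref{thm:stab}, which applies to any number of species, with any valences and diffusivities, on any interval where the NP solution is smooth. The proof uses the modulated free energy of \cite{BJW19}, and must overcome two difficulties caused by the signs. The energy can be very negative, which we handle by Onsager's smearing argument \cite{Ons39} and a count of close pairs. More seriously, different species move with different velocities, so the error term is not a commutator and retains the singularity $|x|^{-2}$. We remove this singularity by weighting the velocity of each ion with a truncated Boltzmann factor of the field of the others. This is a many particle version of the change of variables of Slotboom \cite{Slo73}.

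In Section~\ref{sec:sharp} we show, for a symmetric salt of penetrable ions, that the uniform estimate fails when $\gamma\ge(1+\delta)\log N$. The cause is the formation of ion pairs in the sense of Bjerrum \cite{Bje26}. The facts we need about \eqref{smol} at fixed $N$ are proved in Appendix~\ref{sec:app}.

\section{Global bounds for two ionic species}
\label{sec:NP}

Integrals without a domain are taken over the torus, and $|x|$ is the distance from $x\in\T^3$ to the origin. The following theorem is not new in substance; see \cite{IS21} and, for three dimensions and unequal diffusivities, \cite{CIL21}. We prove it in the form needed below.

\begin{theorem}
\label{thm:NP}
Let $n=2$ and $z_1>0>z_2$. Let $c_1(0), c_2(0)$ be smooth and positive and satisfy \eqref{neut}. Then \eqref{NP}--\eqref{poisson} has a unique global smooth solution, and $c_1,c_2$ are bounded above and below by positive constants independent of $t$ and $u$. If $u=0$, there is $\lambda>0$ such that for every $k$
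\begin{equation}\label{decay}
\|c_\al(t) - m_\al\|_{C^k}\le C_k e^{-\lambda t}.
\end{equation}
\end{theorem}

\begin{proof}
A unique local smooth solution exists by standard parabolic theory, and it is positive by the maximum principle. Put $\rho_\al = |z_\al|c_\al$, so that $\rho = \rho_1-\rho_2$. Let $\phi\in C^2$ be convex, and let $\psi'(s) = s\phi''(s)$. We multiply the equation for $\rho_\al$ by $\phi'(\rho_\al)/(D_\al|z_\al|)$ and integrate. The velocity drops out, and \eqref{poisson} gives
\begin{equation}\label{coer}
\ddt\sum_\al\int\frac{\phi(\rho_\al)}{D_\al|z_\al|} + \sum_\al\int\frac{\phi''(\rho_\al)}{|z_\al|}|\nabla\rho_\al|^2 + \frac1\ve\int\big(\psi(\rho_1)-\psi(\rho_2)\big)(\rho_1-\rho_2) = 0.
\end{equation}
The last term is nonnegative, because $\rho_\al\ge0$ and $\psi$ is nondecreasing on $[0,\infty)$. For $\phi''=2$ it is the coercive term $\ve^{-1}\int(\rho_1+\rho_2)\rho^2$ of \cite{IS21}.

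Suppose that $0<a\le\rho_\al(0)\le b$ for both species. The choice $\phi(s) = (a-s)_+^3+(s-b)_+^3$ shows that $a\le\rho_\al(t)\le b$. Then $\nabla\Phi$ and $\Delta\Phi$ are bounded, and the parabolic $L^p$ and Schauder estimates bound all derivatives on finite time intervals. Thus the solution is global.

If $u=0$, the same estimates on intervals of unit length give bounds in every $C^k$ which are uniform in time. The functions $\rho_1$ and $\rho_2$ have the same mean $z_1m_1$. The choice $\phi(s) = (s-z_1m_1)^2$ and the Poincar\'e inequality give exponential decay in $L^2$, and \eqref{decay} follows by interpolation.
\end{proof}

\section{The mean field limit}
\label{sec:limit}

Given a smooth positive solution of \eqref{NP}--\eqref{neut}, we compare $F$ with the law of independent ions by means of the relative entropy:
\[
\bar F(X,t) = \prod_{i=1}^N\frac{c_i(x_i,t)}{m_i}, \qquad \cH(t) = \int_\Omega F\log\frac{F}{\bar F}.
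\]
Initially the ions are independent, except that hard ions are conditioned not to overlap,
\begin{equation}\label{init}
F(0) = \frac{\one_\Omega\bar F(0)}{\int_\Omega\bar F(0)}.
\end{equation}
We denote by $\E$ and $\bar\E$ the expectations with respect to $F(t)$ and $\bar F(t)$. We fix any $\delta\in(0,1)$ and $R_0>0$, and assume that
\begin{equation}\label{radius}
0<r\le\tfrac18, \qquad \gamma\le(1-\delta)\log N, \qquad\text{and, for hard ions only,}\quad Nr\le R_0.
\end{equation}
The rate of convergence is
\[
\theta = N^{-\delta/4}+r^2.
\]
If $Nr$ is constant, then every $\delta<1$ is allowed for large $N$.

\begin{theorem}
\label{thm:main}
Let $c_1,c_2$ be as in Theorem~\ref{thm:NP}, and let $F$ solve \eqref{smol}, \eqref{init} for hard or penetrable ions. There is $N_0$, and for each $T>0$ there is $C$, such that if $N\ge N_0$ and \eqref{radius} holds, then for $0\le t\le T$
\begin{align*}
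& (i) \quad \cH(t)\le CN\theta,\\
& (ii) \quad \Big\|F_I(t)-\bigotimes_{i\in I}\frac{c_i(t)}{m_i}\Big\|_{L^1}^2\le C|I|\,\theta \quad\text{for the marginal $F_I$ of any set $I$ of ions},\\
& (iii) \quad \E\Big|\frac1N\sum_{\al(i)=\al}\varphi(x_i)-\int\varphi\, c_\al(t)\Big|^2\le C\theta\sup|\varphi|^2 \quad\text{for any bounded Borel function $\varphi$}.
\end{align*}
The constants do not depend on $N$ and $r$. If $u=0$, then $C$ does not depend on $T$.
\end{theorem}

We deduce this from an estimate which holds for any number of species. Define
\[
\mu_\al = \log c_\al+z_\al\Phi, \qquad v_\al = u-D_\al\nabla\mu_\al, \qquad w_\al = \pt\log c_\al,
\]
so that \eqref{NP} reads $\pt c_\al+\nabla\cdot(c_\al v_\al)=0$. On the set where $F>0$ let
\[
\xi_i = \nabla_i\log F+\nabla_iV-\nabla\mu_i(x_i), \qquad\text{and put}\quad \cD(t) = \sum_iD_i\,\E|\xi_i|^2.
\]
The flux in \eqref{smol} is $F(v_i(x_i)-D_i\xi_i)$. Thus $\cD$ measures the deviation of the ionic velocities from the Nernst-Planck law.

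\begin{theorem}
\label{thm:stab}
Let $n$, $z_\al$ and $D_\al>0$ be arbitrary. Let $(c_\al)$ be a smooth positive solution of \eqref{NP}--\eqref{neut} on $[0,T]$, with $c_\al+c_\al^{-1}+|\nabla c_\al|\le L$, and set
\[
\beta(t) = \max_\al\left(\|v_\al\|_{L^\infty}+\|v_\al\|_{L^\infty}^2+\|w_\al\|_{W^{1,\infty}}\right).
\]
There are $C$ and $N_0$, depending only on $n$, $z_\al$, $D_\al$, $\ve$, $\delta$, $R_0$ and $L$, such that if $N\ge N_0$ and \eqref{radius} holds, then the solution of \eqref{smol}, \eqref{init} satisfies
\begin{equation}\label{stab}
\cH(t)+\int_0^t\cD(\tau)\diff\tau\le CN\theta\exp\left(C\int_0^t\beta(\tau)\diff\tau\right), \qquad 0\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
All constants, including those implicit in $O(\cdot)$, depend only on the listed quantities. We study the modulated free energy
\[
\cE = \cH+\E K, \qquad K(X,t) = V(X)-\sum_iz_i\Phi(x_i)+\frac N2\int\rho\,\Phi.
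\]
Let $\rho^N = N^{-1}\sum_iz_i\delta_{x_i}$. By Proposition~\ref{prop:app}, $\cE$ is absolutely continuous and
\begin{equation}\label{identity}
\ddt\cE+\cD = \sum_i\E\big[v_i(x_i)\cdot\xi_i-w_i(x_i)\big]-N\,\E\int\pt\Phi\diff(\rho^N-\rho).
\end{equation}
We will show that $\cE$ controls $\cH$, and that $\cH$ and $\cD$ control the right hand side. Until the last step the time is fixed. We use the entropy inequality
\begin{equation}\label{entropy}
\E f\le\cH+\log\bar\E e^{f}.
\end{equation}

\step{The Coulomb kernel.} Near the origin $G-(4\pi\ve|x|)^{-1}$ is smooth, and away from the origin $\Delta G=1/\ve$. Newton's theorem gives, for $0<a\le1/8$,
\[
G*s_a = G+\frac{a^2}{6\ve}-\frac1{4\pi\ve}\left(\frac1{|x|}-\frac1a\right)_+.
\]
It follows that, for $0<a,a'\le1/8$,
\begin{align}
& G*s_a*s_{a'} = G+\frac{a^2+a'^2}{6\ve}\quad\text{if }|x|\ge a+a', \qquad G_a(0) = \frac1{4\pi\ve a}+O(1), \label{newton}\\
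& \|G*s_a-G\|_{L^1}+\|G_a-G\|_{L^1}\le Ca^2, \qquad |G_a(x)|\le\frac C{|x|+a}, \qquad |\nabla G_a(x)|\le\frac C{(|x|+a)^2}. \label{kernel}
\end{align}

\step{Counting estimates.} Let $\cN_R$ be the set of ions which have another ion at distance at most $R$. We claim that for all $\lambda,R>0$
\begin{equation}\label{close}
\lambda\,\E|\cN_R|\le\cH+Ce^{2\lambda}N^2R^3.
\end{equation}
Join two ions by an edge if their distance is at most $R$. A spanning forest of this graph has at least $|\cN_R|/2$ edges. There are at most $N^{2p}/p!$ forests with $p$ edges on $N$ labeled vertices. For each of them, the probability under $\bar F$ that all its edges have length at most $R$ is bounded by $(CR^3)^p$, as one sees by integrating out the leaves one at a time. Therefore
\[
\bar\E e^{\lambda|\cN_R|}\le\sum_{p\ge0}\frac{(Ce^{2\lambda}N^2R^3)^p}{p!},
\]
and \eqref{close} follows from \eqref{entropy}.

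Next we divide $\T^3$ into cubes $q$ of side $\ell = 1/\lceil N^{1/4}\rceil$. Let $N_\al(q)$ be the number of ions of species $\al$ in $q$, and define
\[
\hat c_\al = \frac{N_\al(q)}{N\ell^3}\quad\text{on }q, \qquad Q = \sum_\al\int\left(\sqrt{\hat c_\al}-\sqrt{c_\al}\right)^2.
\]
Under $\bar F$ the occupation numbers of each species are multinomial, with means $\bar N_\al(q) = N_\al m_\al^{-1}\int_qc_\al$. A given table of occupation numbers has probability at most $e^{-S}$, where
\[
S = \sum_{\al,q}N_\al(q)\log\frac{N_\al(q)}{\bar N_\al(q)}\ge\sum_{\al,q}\Big(\sqrt{N_\al(q)}-\sqrt{\bar N_\al(q)}\Big)^2.
\]
Hence $\bar\E e^S$ is at most the number of tables, which is at most $(N+1)^{n\ell^{-3}}$. Since $\bar N_\al(q)/(N\ell^3) = c_\al+O(\ell)$ on $q$, we have $NQ\le2S+CN\ell^2$. We measure all errors by the function
\[
Y(X) = NQ+|\cN_{N^{-1/2}}|+N(\ell+r^2).
\]
By \eqref{entropy} with $f=S$, and by \eqref{close} with $\lambda=1$,
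\begin{equation}\label{EY}
\E Y\le3\cH+CN^{3/4}\log N+Nr^2\le3\cH+CN\theta.
\end{equation}

Let $\Lambda = 4nL$. We call a cube crowded if it contains more than $\Lambda N\ell^3$ ions, and we let $\cC$ be the set of ions in crowded cubes. Put $\sigma = \sum_\al c_\al$ and $\hat\sigma = \sum_\al\hat c_\al$. On a crowded cube $\hat\sigma>4\sigma$, so that
\[
\hat\sigma\le4\big(\sqrt{\hat\sigma}-\sqrt\sigma\big)^2\le4\sum_\al\big(\sqrt{\hat c_\al}-\sqrt{c_\al}\big)^2.
\]
Integration over the crowded cubes gives
\begin{equation}\label{crowded}
|\cC|\le4NQ\le4Y.
\end{equation}

\step{Coercivity of the modulated free energy.} Let $0<\eta\le N^{-1/3}$. We set $\eta_i = r$ if $i\in\cN_{2\eta}$ or $r\ge\eta$, and $\eta_i=\eta$ otherwise. Following \cite{Ons39}, we consider the smeared charge $\rho' = N^{-1}\sum_iz_i\,s_{\eta_i}(\cdot-x_i)$. The Fourier coefficients of $G$ are nonnegative, so
\[
0\le\frac N2\iint G(x-y)\diff(\rho'-\rho)(x)\diff(\rho'-\rho)(y).
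\]
We expand this expression. For $i\ne j$, either $\eta_i=\eta_j=r$, or $r<\eta$ and $|x_i-x_j|>2\eta$. In both cases \eqref{newton} shows that the two spheres interact through $G_r(x_i-x_j)+O(\eta^2)$. By \eqref{kernel}, the average of $\Phi$ over the $i$-th sphere is $\Phi(x_i)+O(\eta_i^2)$. The diagonal terms contribute
\[
\sum_i\frac{z_i^2}{8\pi\ve N\eta_i}+O(1)\le\gamma|\cN_{2\eta}|+\frac C\eta.
\]
Since $N\eta^2\le1/\eta$, every configuration satisfies
\begin{equation}\label{onsager}
K\ge-\gamma|\cN_{2\eta}|-\frac C\eta-CNr^2.
\end{equation}
So far we have not used the bound on $\gamma$. Now we take $\eta = N^{-1+\delta/4}$ and apply \eqref{close} with $R=2\eta$ and $\lambda = (1-\delta/2)\log N$. Then $e^{2\lambda}N^2\eta^3 = \eta^{-1} = N^{1-\delta/4}$, and $\gamma/\lambda\le1-\delta/2$ by \eqref{radius}. We obtain
\begin{equation}\label{coercive}
\cE\ge\frac\delta2\cH-C_1N\theta.
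\end{equation}

\step{The unsigned potential.} Fix an ion $i$. Let $\cC_i$ be the set of ions $j\ne i$ whose cube contains more than $\Lambda N\ell^3$ ions other than $i$. This set does not depend on $x_i$, and $\cC_i\subset\cC$. We define
\[
W_i(x) = \frac1N\sum_{j\in\cC_i}\frac1{|x-x_j|}+\frac1N\sum_{j\ne i}g(x-x_j), \qquad g(x) = \left(\frac1{|x|}-\frac1\ell\right)_+.
\]
We also need the kernel $\omega(x) = \ell\,|x|^{-1}(|x|+\ell)^{-1}$. It satisfies
\begin{equation}\label{split}
\omega\le\frac1{|x|}\le g+\frac C{(|x|+\ell)^2}, \qquad \omega\le g+\frac{4\ell}{(|x|+\ell)^2}.
\end{equation}
If a set $J$ has at most $\Lambda N\ell^3$ ions in each cube, comparison with an integral gives
\begin{equation}\label{lattice}
\frac1N\sum_{j\in J}\frac1{(|x-x_j|+\ell)^2}\le C \qquad\text{for all }x.
\end{equation}
This applies to the ions $j\ne i$ outside $\cC_i$. Therefore
\begin{equation}\label{dominate}
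\frac1N\sum_{j\ne i}\frac1{|x-x_j|}\le W_i(x)+C, \qquad \frac1N\sum_{j\ne i}\omega(x-x_j)\le W_i(x)+C\ell.
\end{equation}

Let $W_i^* = \min\{W_i(x_i),1\}$. We claim that
\begin{equation}\label{sumW}
\sum_iW_i^*\le CY.
\end{equation}
The ions in $\cC\cup\cN_{N^{-1/2}}$ contribute at most $CY$, by \eqref{crowded}. Let $\cR$ be the set of the remaining ions, and fix any $j$. At most $CN\ell^3$ ions of $\cR\setminus\{j\}$ lie within distance $\ell$ of $x_j$, and none lies within distance $N^{-1/2}$. Using also \eqref{split} and \eqref{lattice} with $J=\cR$, we get
\[
\frac1N\sum_{i\in\cR\setminus\{j\}}g(x_i-x_j)\le C\ell^3N^{1/2}\le C\ell, \qquad \frac1N\sum_{i\in\cR\setminus\{j\}}\frac1{|x_i-x_j|}\le C.
\]
We sum the first bound over all $j$ and the second over $j\in\cC$. This gives $\sum_{i\in\cR}W_i(x_i)\le CN\ell+C|\cC|$, and proves \eqref{sumW}.

\step{An inequality on the sublevel sets.} In this step $i$ and the positions $x_j$, $j\ne i$, are fixed. Let $k(x) = |x|^{-2}$ and $k_\ell = k\one_{|x|<\ell}$. Then
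\[
|\nabla W_i|\le P := \frac1N\sum_{j\in\cC_i}k(\cdot-x_j)+\frac1N\sum_{j\ne i}k_\ell(\cdot-x_j).
\]
We have $k*k\le C/|x|$, and $k*k_\ell\le C\ell/|x|^2$ for $|x|\ge2\ell$. Hence $k*k_\ell\le C\omega$, and \eqref{dominate} yields
\begin{equation}\label{P}
k*P\le C_0(W_i+\ell), \qquad \int P\le C\left(\frac{|\cC_i|}N+\ell\right).
\end{equation}
The first inequality relies on the fact that all terms of $W_i$ have the same sign. We set
\[
b = \min\left\{1,\frac1{4R_0}\right\}, \qquad b' = \frac b{2(C_0+1)}, \qquad O_i = \{W_i<b\}, \qquad \chi_i = \left(1-\frac{W_i}{b'}\right)_+.
\]
The function $\chi_i$ is Lipschitz and has compact support in the open set $O_i$. For hard ions, $|x-x_j|\le2r$ implies $W_i(x)\ge(2R_0)^{-1}-(N\ell)^{-1}>b$ when $N$ is large. Thus ion $i$ touches no other ion while $x_i\in O_i$.

We claim that every $h\in H^1(O_i)$ satisfies
\begin{equation}\label{trace}
\int_{O_i}|h||\nabla\chi_i|\le C\left(\frac{|\cC_i|}N+\ell\right)\int_{O_i}|h|+C\int_{O_i}(W_i+\ell)|\nabla h|.
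\end{equation}
The proof adapts the classical potential estimate \cite[Lemma 7.16]{GT01} to the set $O_i$. By density we may assume that $h$ is smooth in $O_i$. Let $W_i(x)<b'$. In polar coordinates,
\[
\int_{\mathbb S^2}\int_0^{1/2}P(x+se)\diff s\diff e\le k*P(x)\le C_0(b'+\ell).
\]
So the inner integral is at most $C_0(b'+\ell)$ for all $e$ in a set $\Sigma\subset\mathbb S^2$ of measure at least $4\pi-1$. Along the corresponding segments $W_i<b'+C_0(b'+\ell)<b$, provided $N$ is so large that $C_0\ell<b/2$. These segments therefore lie in $O_i$. For $e\in\Sigma$ and $0<s<1/2$ we have
\[
|h(x)|\le|h(x+se)|+\int_0^{1/2}|\nabla h(x+s'e)|\diff s'.
\]
Integrating with respect to $s^2\diff s\diff e$, we find
\[
|h(x)|\le C\int_{O_i}|h|+C\,k*\big(\one_{O_i}|\nabla h|\big)(x).
\]
We multiply by $|\nabla\chi_i|\le CP\one_{W_i<b'}$ and integrate in $x$. Fubini's theorem and \eqref{P} give \eqref{trace}.

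\step{Linearization of the Boltzmann factor.} The fluctuation of the potential energy of ion $i$, and its truncated Boltzmann factor, are
\[
U_i(x) = z_i\bigg(\frac1N\sum_{j\ne i}z_jG_r(x-x_j)-\Phi(x)\bigg), \qquad M_i = \chi_i(x_i)\,e^{U_i(x_i)}.
\]
By \eqref{kernel} and \eqref{dominate},
\begin{equation}\label{Ubound}
|U_i|\le C\quad\text{in }O_i.
\end{equation}
We show that for every configuration of distinct points
\begin{align}
& \sum_i(M_i-1)^2\le CY, \label{M1}\\
& \bigg|\sum_i(M_i-1)w_i(x_i)-N\int\pt\Phi\diff(\rho^N-\rho)\bigg|\le C\beta Y. \label{M2}
\end{align}

Let $\hat\rho = \sum_\al z_\al\hat c_\al$, let $\Psi = G_r*(\hat\rho-\rho)$, and let $\Psi_* = \max\{-1,\min\{\Psi,1\}\}$. By \eqref{kernel}, the value $G_r(x-x_j)$ differs from the average of $G_r(x-\cdot)$ over the cube containing $x_j$ by at most $C\omega(x-x_j)$. Here we use the bound on $G_r$ if $|x-x_j|\le4\ell$, and the bound on $\nabla G_r$ otherwise. Ion $i$ itself contributes at most $C/(N\ell)\le C\ell$ to $\Psi$, and $|G_r*\rho-\Phi|\le Cr^2$. In view of \eqref{dominate},
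\[
|U_i-z_i\Psi|\le C(W_i+\ell+r^2).
\]
This implies
\begin{equation}\label{taylor}
|M_i-1-z_i\Psi_*(x_i)|\le C\left(W_i^*+\ell+r^2+\Psi_*(x_i)^2\right).
\end{equation}
Indeed, the left hand side is bounded, by \eqref{Ubound}. So \eqref{taylor} is trivial if $W_i(x_i)\ge b'$ or $|\Psi(x_i)|\ge1$, and in the remaining case it is Taylor's formula.

Now write
\begin{equation}\label{AB}
\hat c_\al-c_\al = A_\al+B_\al, \qquad A_\al = 2\sqrt{c_\al}\left(\sqrt{\hat c_\al}-\sqrt{c_\al}\right), \qquad B_\al = \left(\sqrt{\hat c_\al}-\sqrt{c_\al}\right)^2.
\end{equation}
Then $\|A_\al\|_{L^2}^2+\|B_\al\|_{L^1}\le CQ$. Young's inequality gives a corresponding decomposition $\Psi = \Psi_A+\Psi_B$ with $\|\Psi_A\|_{L^2}^2+\|\Psi_B\|_{L^1}\le CQ$. Both $\Psi_*^2$ and $|\Psi-\Psi_*|$ are bounded by $2\Psi_A^2+2|\Psi_B|$. Using this and \eqref{AB}, we obtain
\begin{equation}\label{quadratic}
\int\Psi_*^2+\int|\Psi-\Psi_*|+\int|\Psi_*||\hat c_\al-c_\al|\le CQ.
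\end{equation}

To pass from sums to integrals, we note that for any cubes $q,q'$ the oscillation of $\ell^{-3}G_r*\one_{q'}$ on $q$ is at most $C\ell(\operatorname{dist}(q,q')+\ell)^{-2}$. Since $\|\hat\rho\|_{L^1}+\|\nabla G_r*\rho\|_{L^\infty}\le C$, it follows that $\sum_q\ell^3\operatorname{osc}_q\Psi\le C\ell$. For any bounded function $\varphi$,
\[
\bigg|\sum_{\al(i)=\al}\varphi(x_i)-N\int\varphi\,\hat c_\al\bigg|\le\sum_qN_\al(q)\operatorname{osc}_q\varphi\le2|\cC|\sup|\varphi|+\Lambda N\sum_q\ell^3\operatorname{osc}_q\varphi.
\]
We apply this to $\varphi=\Psi_*^2$ and to $\varphi=\Psi_*w_\al$. With \eqref{crowded}, \eqref{quadratic} and $\sum_\al z_\al w_\al c_\al = \pt\rho$, we get
\begin{equation}\label{sums}
\sum_i\Psi_*(x_i)^2\le CY, \qquad \bigg|\sum_iz_i\Psi_*(x_i)w_i(x_i)-N\int\Psi\,\pt\rho\bigg|\le C\beta Y.
\end{equation}
Finally, $\|\pt\rho\|_{L^\infty}+\|\nabla\pt\Phi\|_{L^\infty}\le C\beta$, so by \eqref{kernel}
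\[
\int\Psi\,\pt\rho = \int(\hat\rho-\rho)\,G_r*\pt\rho = \int\pt\Phi\diff(\rho^N-\rho)+O\big(\beta(\ell+r^2)\big).
\]
Together with \eqref{sumW}, \eqref{taylor} and \eqref{sums}, this proves \eqref{M1} and \eqref{M2}.

\step{Evolution of the modulated free energy.} In \eqref{identity} we split $v_i = M_iv_i+(1-M_i)v_i$. For almost every time and almost every admissible position of the other ions, the function
\[
h_i = \frac{Fe^{U_i(x_i)}}{c_i(x_i)}
\]
belongs to $H^1(O_i)$ as a function of $x_i$, and $\nabla_ih_i = h_i\xi_i$. Therefore $FM_i\xi_i = \chi_ic_i\nabla_ih_i$, an expression in which the force does not appear. We integrate by parts in $x_i$. There is no boundary term, since $\chi_i$ has compact support in $O_i$. Because $\nabla\cdot(c_iv_i) = -c_iw_i$, the result is
\[
\E\big[M_i\,v_i(x_i)\cdot\xi_i\big] = \E\big[M_iw_i(x_i)\big]-\int_\Omega h_i\,(c_iv_i\cdot\nabla\chi_i)(x_i)\diff X.
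\]
Thus \eqref{identity} becomes
\[
\ddt\cE+\cD = I_1+I_2+I_3,
\]
where
\begin{align*}
I_1 &= \sum_i\E\big[(1-M_i)\,v_i(x_i)\cdot\xi_i\big],\\
I_2 &= -\sum_i\int_\Omega h_i\,(c_iv_i\cdot\nabla\chi_i)(x_i)\diff X,\\
I_3 &= \E\bigg[\sum_i(M_i-1)w_i(x_i)-N\int\pt\Phi\diff(\rho^N-\rho)\bigg].
\end{align*}
By Young's inequality, \eqref{M1} and \eqref{M2},
\[
|I_1|+|I_3|\le\tfrac14\cD+C\beta\,\E Y.
\]
For $I_2$ we apply \eqref{trace} to $h_i$ and integrate over the positions of the other ions. By \eqref{Ubound}, $h_i\le CF$ and $|\nabla_ih_i|\le CF|\xi_i|$ when $x_i\in O_i$. Moreover $|\cC_i|+N\ell\le CY$, wherever $x_i$ is. Hence
\[
|I_2|\le C\max_\al\|v_\al\|_{L^\infty}\bigg(\E Y+\sum_i\E\big[(W_i^*+\ell)|\xi_i|\big]\bigg)\le\tfrac14\cD+C\beta\,\E Y,
\]
where we used Young's inequality and \eqref{sumW}. Recalling \eqref{EY}, we arrive at
\begin{equation}\label{ode}
\ddt\cE+\tfrac12\cD\le C\beta\,(\cH+N\theta).
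\end{equation}

\step{Initial data and conclusion.} For hard ions $\int_\Omega\bar F(0)\ge1-CN^2r^3\ge1/2$ when $N$ is large. So in both models $F(0)\le2\bar F(0)$, and $\cH(0)\le\log2$. Under $\bar F(0)$ the mean of $K$ is
\[
\frac N2\int\rho\,(G_r*\rho-\Phi)+O(1) = O(1+Nr^2).
\]
Its variance is at most $CN$, because $\|G_r\|_{L^2}\le C$ and terms with disjoint indices are independent. Consequently
\[
\cE(0)\le\log2+2\,\bar\E|K|\le C(\sqrt N+Nr^2)\le CN\theta.
\]
Let $\tilde\cE = \cE+(C_1+1)N\theta$. By \eqref{coercive}, $\tilde\cE\ge\frac\delta2\cH+N\theta$. So \eqref{ode} gives $\ddt\tilde\cE+\frac12\cD\le C\beta\tilde\cE$, and Gr\"onwall's inequality yields \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:NP}, the hypotheses of Theorem~\ref{thm:stab} hold on every interval $[0,T]$. The conditions imposed on $N$ in its proof involve the solution only through the masses and an upper bound for the concentrations, which may replace $L$ in the definition of $\Lambda$. So $N_0$ can be chosen independently of $T$. If $u=0$, then \eqref{decay} shows that $L$ is independent of $T$ and that $\beta(t)\le Ce^{-\lambda t}$. This proves $(i)$.

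By uniqueness, $F$ is symmetric under permutations within each species. If $|I|\le\min_\al N_\al$, there are at least $N/(C|I|)$ disjoint sets of ions with the same composition as $I$. Relative entropy with respect to a product measure is superadditive, so the relative entropy of $F_I$ is at most $C|I|\cH/N$. Pinsker's inequality gives $(ii)$. For larger sets $I$ the estimate is trivial.

For $(iii)$, let $\sup|\varphi|\le1$ and let $\zeta$ be the difference inside the absolute value. By Hoeffding's inequality, $\bar\E\exp(N\zeta^2/C)\le C$. It remains to apply \eqref{entropy} and $(i)$.
\end{proof}

\begin{remark}
For general $n$, the same argument gives $(i)$--$(iii)$ on every compact interval on which the NP solution is smooth. We make no claim about global regularity for three or more species, and we do not expect the exponent in $\theta$ to be optimal.
\end{remark}

\section{Optimality of the condition on the radius}
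\label{sec:sharp}

For $z_1=-z_2=1$, the condition on $\gamma$ in \eqref{radius} asks that $r$ exceed the critical radius
\[
r_c = \frac1{8\pi\ve N\log N}
\]
by a fixed factor greater than one. We show that for penetrable ions this value cannot be lowered in the uniform estimate $(i)$ of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:sharp}
Let $n=2$, $z_1=-z_2=1$ and $u=0$, and let $c_1,c_2$ be as in Theorem~\ref{thm:NP}. Let $F$ solve \eqref{smol}, \eqref{init} for penetrable ions with $N_1=N_2=N/2$. For each $\delta>0$ there is $\kappa>0$ such that, if $N$ is large and $\gamma\ge(1+\delta)\log N$, then
\[
\lim_{t\to\infty}\cH(t)\ge\kappa N\log N.
\]
\end{theorem}

\begin{proof}
Let $Z=\int e^{-V}$ and $F_\infty = e^{-V}/Z$. Testing \eqref{smol} with $Fe^V-Z^{-1}$ and using the Poincar\'e inequality on $\T^{3N}$, we see that $F(t)\to F_\infty$ in $L^2$ for fixed $N$. By \eqref{decay}, $\bar F(t)\to1$ uniformly. Hence
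\begin{equation}\label{Hinfty}
\lim_{t\to\infty}\cH(t) = \cH_\infty := \int F_\infty\log F_\infty = -\int VF_\infty-\log Z.
\end{equation}

\step{Lower bound on the partition function.} Let $\Gamma$ be the set of configurations in which the positive ions are more than $4r$ apart, and each of them has exactly one negative ion within distance $r/\gamma$. Since $r\le C/N$, the admissible positions of the positive ions have measure at least $1-CN^2r^3\ge1/2$. The $(N/2)!$ pairings give disjoint sets. As $r/\gamma = (8\pi\ve N\gamma^2)^{-1}$, we find
\[
\log|\Gamma|\ge\log\big((N/2)!\big)+\frac{3N}2\log\frac r\gamma-CN\ge-N\log N-3N\log\gamma-CN.
\]
By \eqref{newton} and \eqref{kernel}, the energy within each pair is at most $-2\gamma+C$.

Ions in different pairs are more than $2r$ apart, and at such distances $\Delta G_r=1/\ve$. We fix the positive ions and the pairing, and average each negative ion over its ball. Each such average adds the same constant to $G_r$. The four interactions between two pairs have signs $+,-,-,+$ and involve $0,1,1,2$ averages, so they cancel. The mean of $V$ over $\Gamma$ is therefore at most $-N\gamma+CN$. Jensen's inequality gives, for large $N$,
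\begin{equation}\label{Z}
\log Z\ge N(\gamma-\log N-3\log\gamma-C)\ge\frac\delta{2(1+\delta)}N\gamma.
\end{equation}

\step{Lower bound on the entropy.} The inequalities \eqref{close} and \eqref{onsager} hold for every $\gamma$, and \eqref{close} holds for every probability density in place of $F$. We apply them to $F_\infty$ and to the constant solution $c_1=c_2=1/2$, for which $\bar F=1$ and $K=V$. Take $\eta=N^{-3/4}$. Since $\cH_\infty\ge0$, it follows from \eqref{Hinfty} and \eqref{onsager} that
\[
\log Z\le-\int VF_\infty\le\gamma\int|\cN_{2\eta}|F_\infty+CN^{3/4}.
\]
By \eqref{Z}, $\int|\cN_{2\eta}|F_\infty\ge\frac{\delta}{4(1+\delta)}N$ for large $N$. Now \eqref{close} with $\lambda=\frac12\log N$ gives
\[
\cH_\infty\ge\frac\delta{8(1+\delta)}N\log N-CN^{3/4},
\]
which proves the theorem.
\end{proof}

Theorem~\ref{thm:sharp} concerns large times and penetrable ions. We do not identify the dynamics below $r_c$ on finite time intervals, and we do not claim that the constant in $r_c$ is optimal for hard ions.

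\appendix

\section{Well-posedness of the Smoluchowski equation}
\label{sec:app}

Here $N$ and $r$ are fixed. By a solution of \eqref{smol} we mean a function $F\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, with $\pt F\in L^2(0,T;H^1(\Omega)^*)$, such that for almost every $t$
\begin{equation}\label{weak}
\langle\pt F,\varphi\rangle = \sum_i\int_\Omega\left(u(x_i,t)F-D_i\nabla_iF-D_iF\nabla_iV\right)\cdot\nabla_i\varphi \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
This formulation includes the zero flux condition and requires no regularity of $\partial\Omega$.

\begin{proposition}
\label{prop:app}
For every probability density $F(0)\in L^2(\Omega)$ and every $T>0$ there is a unique solution of \eqref{weak}, and $F(t)$ is a probability density. If $(c_\al)$ is a smooth positive solution of \eqref{NP}--\eqref{neut} on $[0,T]$, then $\cD\in L^1(0,T)$, the function $\cE$ is absolutely continuous, and \eqref{identity} holds.
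\end{proposition}

\begin{proof}
By \eqref{kernel}, $V$ is Lipschitz. The bilinear form in \eqref{weak} is therefore bounded on $H^1(\Omega)$, and its negative is coercive after adding a multiple of the $L^2$ norm. Existence and uniqueness follow from the theorem of J.-L.~Lions for such forms \cite[Theorem 10.9]{Bre11}. The test function $\min\{F,0\}$ and Gr\"onwall's inequality give $F\ge0$, and the test function $1$ gives conservation of mass.

Let $\Theta = V-\sum_i\mu_i(x_i)$, so that
\[
\cE = \int_\Omega F(\log F+\Theta)+\frac N2\int\rho\,\Phi+\sum_i\log m_i.
\]
For $a>0$ the function $\log(F+a)+\Theta$ is an admissible test function. It gives
\begin{multline*}
\ddt\int_\Omega\big((F+a)\log(F+a)+F\Theta\big)\\
= \sum_i\int_\Omega\left(u(x_i,t)F-D_i\nabla_iF-D_iF\nabla_iV\right)\cdot\left(\frac{\nabla_iF}{F+a}+\nabla_i\Theta\right)+\int_\Omega F\,\pt\Theta.
\end{multline*}
We integrate in time and let $a\to0$. The terms $|\nabla_iF|^2/(F+a)$ converge monotonically, and all other terms converge by dominated convergence. Hence $\cD\in L^1(0,T)$, and the first integrand on the right tends to $F(v_i(x_i)-D_i\xi_i)\cdot\xi_i$. Finally,
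\[
\pt\Theta = -\sum_iw_i(x_i)-N\int\pt\Phi\diff\rho^N, \qquad \ddt\,\frac N2\int\rho\,\Phi = N\int\rho\,\pt\Phi.
\]
Adding these contributions yields \eqref{identity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bje26} N.~Bjerrum, \emph{Untersuchungen \"uber Ionenassoziation I}, K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. \textbf{7} (1926), no.~9.

\bibitem{BJW19} D.~Bresch, P.-E.~Jabin and Z.~Wang, \emph{On mean-field limits and quantitative estimates with a large class of singular kernels: application to the Patlak-Keller-Segel model}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 708--720.

\bibitem{Bre11} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CGH25} J.~A.~Carrillo, S.~Guo and A.~Holzinger, \emph{Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity}, arXiv:2501.03087.

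\bibitem{CRS23} A.~Chodron de Courcel, M.~Rosenzweig and S.~Serfaty, \emph{Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows}, arXiv:2304.05315.

\bibitem{CIL21} P.~Constantin, M.~Ignatova and F.-N.~Lee, \emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1147--1168.

\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{IS21} M.~Ignatova and J.~Shu, \emph{Global solutions of the Nernst-Planck-Euler equations}, SIAM J. Math. Anal. \textbf{53} (2021), 5507--5547.

\bibitem{JW18} P.-E.~Jabin and Z.~Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018), 523--591.

\bibitem{Ken84} T.~Kennedy, \emph{Mean field theory for Coulomb systems}, J. Stat. Phys. \textbf{37} (1984), 529--559.

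\bibitem{LL26} L.~Li and J.-G.~Liu, \emph{On the propagation of chaos for three-dimensional Coulomb Brownian particles}, arXiv:2611.04495.

\bibitem{LLY19} L.~Li, J.-G.~Liu and P.~Yu, \emph{On the mean field limit for Brownian particles with Coulomb interaction in 3D}, arXiv:1811.07797.

\bibitem{MPS24} P.~van Meurs, M.~A.~Peletier and T.~Slangen, \emph{Global existence and mean-field limit for a stochastic interacting particle system of signed Coulomb charges}, arXiv:2410.15855.

\bibitem{Oel85} K.~Oelschl\"ager, \emph{A law of large numbers for moderately interacting diffusion processes}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 279--322.

\bibitem{ORT23} C.~Olivera, A.~Richard and M.~Toma\v sevi\'c, \emph{Quantitative particle approximation of nonlinear Fokker-Planck equations with singular kernel}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{24} (2023), 691--749.

\bibitem{Ons39} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

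\bibitem{SNE01} Z.~Schuss, B.~Nadler and R.~S.~Eisenberg, \emph{Derivation of Poisson and Nernst-Planck equations in a bath and channel from a molecular model}, Phys. Rev. E \textbf{64} (2001), 036116.

\bibitem{Ser20} S.~Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M.~Duerinckx and S.~Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{Slo73} J.~W.~Slotboom, \emph{Computer-aided two-dimensional analysis of bipolar transistors}, IEEE Trans. Electron Devices \textbf{20} (1973), 669--679.

\bibitem{WZ26} Z.~Wang and X.~Zhao, \emph{Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures}, arXiv:2609.00867.

\bibitem{Yau91} H.-T.~Yau, \emph{Relative entropy and hydrodynamics of Ginzburg-Landau models}, Lett. Math. Phys. \textbf{22} (1991), 63--80.

\end{thebibliography}

\end{document}
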